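\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\la{\langle}
\def\ra{\rangle}
\def\e{\varepsilon}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\title[The BO equation at the critical regularity]{The Benjamin--Ono equation in $H^{-1/2}(\T,\R)$: a two-time estimate and its optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Benjamin--Ono equation on the torus is known to be well-posed in $H^s$ exactly when $s>-1/2$. We show that at $s=-1/2$, global a priori bounds, compactness and stability are recovered once the solution is measured at two different times, no matter which. In particular, for every $T\ne0$, the time $T$ map on smooth data has closed graph in the $H^{-1/2}$ topology. This is optimal in two ways. One time is not enough: every smooth datum launches a continuum of global, almost periodic limits of smooth solutions in $C(\R,H^{-1/2})$. And neither of the two norms can be lowered: for every $s<-1/2$, the graph of the time $T$ map is dense in $H^{-1/2}\times H^s$, subject only to conservation of the mean.
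\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The subject of this paper is the periodic Benjamin--Ono (BO) equation \cite{Be}, \cite{Ono},
\begin{equation}\label{BO}
\partial_tu=\partial_x\big(|D|u-u^2\big),\qquad x\in\T=\R/2\pi\Z,\quad t\in\R,
\end{equation}
where $u$ is real valued and $D=-i\partial_x$. Smooth data $u_0$ have global smooth solutions, denoted by $\mathcal S(t,u_0)$. The mean is conserved, and $u(t,x-2ct)+c$ solves \eqref{BO} whenever $u$ does. We therefore state all results for mean zero, and mark spaces of real distributions of mean zero by the subscript $r,0$.

Molinet \cite{Mol} proved that \eqref{BO} is globally well-posed in $L^2$. G\'erard, Kappeler and Topalov \cite{GKT} extended this to $H^s$ for all $s>-1/2$, with bounds that are uniform in time and with almost periodic solutions. They also showed that at the scaling critical exponent $s=-1/2$ the solution map is discontinuous at the constants. G\'erard and Topalov \cite{GT} then came within a logarithm of the endpoint. If $X^\alpha$ denotes the space of real distributions of mean zero with
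\[
\|u\|_{X^\alpha}^2:=\sum_{k\ne0}\frac{\log^{2\alpha}(1+|k|)}{|k|}\,|\widehat u(k)|^2<\infty ,
\]
they proved global well-posedness in $X^{1/2}$.

Our goal is to determine what remains of the well-posedness theorem of \cite{GKT} in $X^0=H^{-1/2}_{r,0}$ itself. We will use the Besov space $\B$ of real distributions of mean zero with
\[
\|u\|_\B^2:=\sup_{N\ge1}\frac1N\sum_{|k|\le2N}|\widehat u(k)|^2<\infty .
\]
This is the scaling critical space $B^{-1/2}_{2,\infty}$. It contains $H^{-1/2}_{r,0}$ and embeds compactly into $H^s$ for every $s<-1/2$. Spaces $C(\R,Y)$ carry the topology of uniform convergence on bounded intervals. The first result is an a priori estimate at the critical regularity.

\begin{theorem}\label{thm1}
There are an absolute constant $C$ and, for every $T\ne0$, a number $\e_T>0$ with the following property. If a smooth solution $u$ of \eqref{BO} of mean zero and a number $K\ge1$ satisfy
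\[
\E(K):=\sum_{k\ne0}\frac{|\widehat u(0,k)|^2+|\widehat u(T,k)|^2}{|k|+K}\le\e_T ,
\]
then
\[
\sup_{t\in\R}\ \sup_{N\ge K}\ \frac1N\sum_{|k|\le2N}|\widehat u(t,k)|^2\le C\,\E(K).
\]
In particular, if $\|u(0)\|_{-1/2}^2+\|u(T)\|_{-1/2}^2\le\e_T$, then
\[
\sup_{t\in\R}\|u(t)\|_\B^2\le C\big(\|u(0)\|_{-1/2}^2+\|u(T)\|_{-1/2}^2\big).
\]
\end{theorem}

Since $K$ is free, only the high frequencies have to be small. This leads to a statement for data of any size.

\begin{theorem}\label{thm2}
Let $T\ne0$, and let $u_j$ be smooth solutions of \eqref{BO} of mean zero such that $u_j(0)\to v_0$ and $u_j(T)\to v_1$ in $H^{-1/2}$.\\
$(i)$ The sequence $(u_j)$ is relatively compact in $C(\R,\B)$. Each of its limit points is an almost periodic function $\R\to\B$.\\
$(ii)$ If $v_0,v_1\in X^{1/2}$, for instance if both lie in some $H^\sigma$ with $\sigma>-1/2$, then $v_1=\mathcal S(T,v_0)$ and $u_j\to\mathcal S(\cdot,v_0)$ in $C(\R,\B)$.
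\end{theorem}

\begin{remark}
In $(ii)$, $\mathcal S$ is the flow of \cite{GT}. No bound for $u_j$ in $X^{1/2}$ is assumed, and the statement is of interest already for $v_0=v_1=0$. No arithmetic condition is imposed on $T$.
\end{remark}

The next two theorems show that the hypotheses of Theorem \ref{thm2} are needed.

\begin{definition}
A curve $u\in C(\R,X^\alpha)$ is a limit solution of \eqref{BO} in $X^\alpha$ if some sequence of smooth solutions converges to $u$ in $C(\R,X^\alpha)$.
\end{definition}

By \cite{GT}, a limit solution in $X^{1/2}$ is determined by its initial value.

\begin{theorem}\label{thm3}
For every $u_0\in C^\infty_{r,0}$ there is a family of pairwise distinct curves $u^E$, indexed by the real numbers $E>\|u_0\|_{L^\infty}+1$, with $u^E(0)=u_0$ and with the following properties. For every $0\le\alpha<1/2$, the curve $u^E$ is an almost periodic limit solution of \eqref{BO} in $X^\alpha$. For every $t\neq0$ one has $u^E(t)\notin X^{1/2}$.
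\end{theorem}

\begin{theorem}\label{thm4}
Let $0\le\alpha<1/2$, let $u_0\in C^\infty_{r,0}$, and let $v$ be any smooth solution of \eqref{BO} of mean zero. For every positive integer $c\ge\max(u_0-v(0))$ there are smooth solutions $u_j$ of mean zero such that $u_j(0)\to u_0$ in $X^\alpha$ and
\[
u_j(t)\to v(t,\cdot-2ct)\quad\text{in }H^s,\qquad\text{for all }t\ne0\text{ and all }s<-1/2 .
\]
Consequently, for $T\neq0$ and $s<-1/2$, the pairs $(w,\mathcal S(T,w))$ with $w\in C^\infty_{r,0}$ are dense in $X^\alpha\times H^s_{r,0}$.
\end{theorem}

Theorems \ref{thm2} and \ref{thm4} turn the dichotomy of \cite{GKT} into a trichotomy, whose first case is the result of that paper.

\begin{corollary}
Let $T\ne0$ and equip $C^\infty_{r,0}$ with the $H^s$ norm. The map $\mathcal S(T,\cdot):C^\infty_{r,0}\to C^\infty_{r,0}$ is continuous if $s>-1/2$. It is nowhere continuous but has closed graph if $s=-1/2$. It has dense graph if $s<-1/2$.
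\end{corollary}

\noindent{\bf Comments on Theorems \ref{thm1}--\ref{thm4}.}
$(i)$ By Theorem \ref{thm4}, the smooth data in any ball of $H^{-1/2}_{r,0}$ have solutions which at time $T$ form an unbounded set in every Sobolev space. So Theorem \ref{thm1} has no analogue with one time.\\
$(ii)$ The linearized flow is $2\pi$-periodic in time, so for the linear equation the time $T=2\pi$ carries no new information. For such $T$, Theorem \ref{thm1} rests on the nonlinear part of the frequencies of \eqref{BO}.\\
$(iii)$ We leave two questions open: whether, for large data, $\sup_t\|u(t)\|_\B$ is bounded in terms of $T$ and the two $H^{-1/2}$ norms alone, and whether the limit point in Theorem \ref{thm2}$(i)$ is unique when $v_0$ or $v_1$ lies outside $X^{1/2}$.

\smallskip
\noindent{\bf Method of proof.}
A potential can be small in $H^{-1/2}$ while its Birkhoff coordinates are not small in $\ell^2$. We show that this requires concentration in space. Up to an error controlled by the $H^{-1/2}$ norm, the suitably normalized coordinates in a dyadic block are an absolutely convergent superposition of characters $e^{-inx}$, with amplitudes of bounded variation in $n$. The flow multiplies the $n$th coordinate by $e^{iT\omega_n}$. An estimate for exponential sums shows that this destroys such a structure, so that it cannot be present at both times. A continuity argument in the spectral parameter gives Theorem \ref{thm1}. The solutions of Theorem \ref{thm3} are obtained by adding a point interaction to the Lax operator. For Theorem \ref{thm4} we use many weak point interactions. Together they are negligible in $H^{-1/2}$, but they act on the Lax operator like a prescribed smooth potential.

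\smallskip
\noindent{\bf Related work.}
We rely on the Birkhoff coordinates of G\'erard and Kappeler \cite{GK} and on G\'erard's explicit formula \cite{G}. A priori bounds for $s>-1/2$ are due to Talbut \cite{Tal}, and ill-posedness for $s<-1/2$ was first observed in \cite{AH}. Killip, Laurens and Vi\c{s}an \cite{KLV} proved well-posedness for $s>-1/2$ on both the line and the torus. The quantities $m_N$ and $\beta(N)$ below are those of \cite{KLV}, and the identity behind Lemma \ref{lemBK} is a form of the Bock--Kruskal transformation \cite{BK}, whose link with $m_N$ is explained there. The potentials of Section \ref{sec6} are those of the counterexample in \cite{GKT}, revisited in \cite{GT}, with the coupling tuned as in the classical construction of point interactions in the plane \cite{AGHH}. Lemma \ref{lemhom} is modeled on the homogenization theorem of Cioranescu and Murat \cite{CM}. For norm inflation in other equations see \cite{CCT}, \cite{OW}, and for the role of the arithmetic of $t/\pi$ in \eqref{BO} at higher regularity see \cite{Ch}.

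\smallskip
\noindent{\bf Organisation.}
Section \ref{sec2} recalls the Birkhoff map and establishes inequalities for the resolvent of the Lax operator. Sections \ref{sec3} and \ref{sec4} contain the two halves of the two-time estimate. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec5}, Theorem \ref{thm3} in Section \ref{sec6}, and Theorem \ref{thm4} in Section \ref{sec7}.

\smallskip
\noindent{\bf Notation.}
Integrals and $L^p$ norms on $\T$ refer to $dx/2\pi$. We write $\la f|g\ra=\int f\bar g$ and $\|f\|=\|f\|_{L^2}$, and $\|\cdot\|_s$ is the $H^s$ norm. The Hardy space is $H_+$, and its elements are identified with holomorphic functions on the unit disc. The projector onto $H_+$ is $\Pi$, and $H^s_+=H^s\cap H_+$, $T_uf=\Pi(uf)$, $Sf=e^{ix}f$. The space $h^{1/2}$ consists of the sequences with $\sum_{n\ge0}(1+n)|z_n|^2<\infty$. A dyadic number is a power of $2$. Constants $C$ are absolute unless stated otherwise, and constants $C_T$ depend only on $T$.

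\section{The Birkhoff map and the generating function}\label{sec2}

We first list the known results that we use. Unless another source is given, they are from \cite[Sections 2--4, 7, 8]{GK}; see also \cite[Sections 2, 3, 7]{GKT}. For $u$ smooth and real, the Lax operator $L=L_u=D-T_u$ is self-adjoint on $H_+$ with domain $H^1_+$, and
\begin{equation}\label{comm}
L1=-\Pi u,\qquad LS=S(L+1)-\la S\,\cdot\,|u\ra1,\qquad S^*LS=L+1 .
\end{equation}
Its spectrum consists of eigenvalues $\lambda_0<\lambda_1<\cdots$, which are conserved by \eqref{BO}. The gaps $\gamma_n=\lambda_n-\lambda_{n-1}-1$ are nonnegative, and
\begin{equation}\label{xi}
\lambda_n=n-\widehat u(0)-\xi_n,\qquad \xi_n:=\sum_{p>n}\gamma_p .
\end{equation}
By \cite{G}, the solution with datum $u$ has the Fourier coefficients
\begin{equation}\label{explicit}
\widehat u(t,k)=\big\la\Pi u\,\big|\,(Se^{-it(1+2L)})^k1\big\ra,\qquad k\ge0 .
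\end{equation}

Until the end of Section \ref{sec6}, $u$ has mean zero, so that $\lambda_0=-\xi_0\le0$. The orthonormal eigenfunctions $f_n$ are fixed by $\la1|f_0\ra>0$ and $\la f_{n+1}|Sf_n\ra>0$. Put $c_n=\la1|f_n\ra$. The Birkhoff map $\Phi(u)=(\zeta_n)_{n\ge1}$ is defined by $c_n=\sqrt{\kappa_n}\,\zeta_n$, where
\begin{equation}\label{kappa}
\kappa_n=\frac1{\lambda_n-\lambda_0}\prod_{1\le p\ne n}\Big(1-\frac{\gamma_p}{\lambda_p-\lambda_n}\Big)\le\frac{e^{|\lambda_0|}}n .
\end{equation}
One has $|\zeta_n|^2=\gamma_n$ and $c_0^2=\prod_{p\ge1}(1-\gamma_p/(\lambda_p-\lambda_0))$. The generating function satisfies
\begin{equation}\label{gen}
\mathcal H_N:=\la(L+N)^{-1}1|1\ra=\frac1{\lambda_0+N}\prod_{n\ge1}\Big(1-\frac{\gamma_n}{\lambda_n+N}\Big).
\end{equation}
The numbers $M_{np}=\la f_p|Sf_n\ra$ are given by $M_{n,n+1}=\sqrt{\mu_{n+1}}$ and, for $p\ne n+1$, by
\begin{equation}\label{M}
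M_{np}=\sqrt{\frac{\mu_{n+1}}{\kappa_{n+1}}}\,\frac{\overline{c_p}\,\zeta_{n+1}}{\lambda_p-\lambda_n-1},\qquad
\frac{\mu_{n+1}}{\kappa_{n+1}}=\frac{\lambda_n+1-\lambda_0}{\prod_{1\le l\ne n+1}\big(1-\frac{\gamma_l}{\lambda_l-\lambda_n-1}\big)} .
\end{equation}
Every finitely supported sequence is the image under $\Phi$ of a smooth potential. In the coordinates $\zeta$, the flow of \eqref{BO} reads
\begin{equation}\label{flow}
\mathcal S_B(t,\zeta)=(e^{it\omega_n}\zeta_n)_{n\ge1},\qquad\omega_n=n^2-2\sum_{j=0}^{n-1}\xi_j .
\end{equation}
By dominated convergence, this formula defines a continuous map $\R\times\ell^2\to\ell^2$, and its trajectories are almost periodic. Finally, by \cite[Theorem 1.1, Corollary 1.1]{GT}, $\Phi$ extends to a homeomorphism of $X^{1/2}$ onto the space of sequences with $\sum\log(1+n)|\zeta_n|^2<\infty$, and $\mathcal S=\Phi^{-1}\mathcal S_B\Phi$ on $X^{1/2}$.

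For real $N\ge1$ with $N>-\lambda_0$, set
\[
m_N=(L+N)^{-1}\Pi u,\qquad F_N=1+m_N=N(L+N)^{-1}1,
\]
and
\begin{equation}\label{beta}
\beta(N)=\la m_N|\Pi u\ra=\sum_{n\ge0}\frac{\lambda_n^2|c_n|^2}{\lambda_n+N}.
\end{equation}
Whenever we write $\beta(N)$, these conditions on $N$ are understood. The function $\beta$ is conserved by \eqref{BO}, continuous and nonincreasing, and it tends to $0$ at infinity. Pairing $(L+N)m_N=\Pi u$ with $1$ gives
\begin{equation}\label{mean}
\widehat m_N(0)=\beta(N)/N,\qquad N\mathcal H_N=1+\beta(N)/N .
\end{equation}
When $N$ is fixed we write $m$, $F$, $\beta$.

\begin{lemma}\label{lembeta}
$(i)$ One has $\sum_{n\ge1}\frac n{n+N}\gamma_n\le\beta(N)$. If $\beta(N)\le1/2$, then $N\ge2|\lambda_0|$.\\
$(ii)$ If $N\ge2|\lambda_0|$, then $\beta(N)\le2|\lambda_0|$, $N\|m_N\|^2\le2\beta(N)$, and
\[
\sum_{N'\ge N\ \mathrm{dyadic}}N'\|m_{N'}\|^2\le C\beta(N).
\]
\end{lemma}

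\begin{proof}
$(i)$ Divide \eqref{gen} by the same formula for $u=0$ and regroup the factors. By \eqref{mean},
\[
1+\frac\beta N=\prod_{n\ge0}\frac{(\lambda_n+1+N)(n+N)}{(\lambda_n+N)(n+1+N)}
=\prod_{n\ge0}\Big(1+\frac{\xi_n}{(\lambda_n+N)(n+1+N)}\Big).
\]
As $\lambda_n\le n$, we get $\beta\ge\sum_n\frac{N\xi_n}{(n+N)(n+1+N)}=\sum_p\frac p{p+N}\gamma_p$. The factor $n=0$ alone gives $\beta\ge|\lambda_0|/(2(\lambda_0+N))$, which proves the second claim.

$(ii)$ For $\lambda\ge-N/2$ one has $\lambda^2/(\lambda+N)\le|\lambda|$, $N\le2(\lambda+N)$, and $\sum_{N'\ge N}N'(\lambda+N')^{-2}\le C(\lambda+N)^{-1}$. Moreover $\sum|\lambda_n||c_n|^2\le2|\lambda_0|$, because $\sum\lambda_n|c_n|^2=0$ and $\sum|c_n|^2=1$.
\end{proof}

\begin{lemma}\label{lemgreen}
For $|z|\le1$,
\begin{equation}\label{green}
\sum_{p\ge0}\frac{|f_p(z)|^2}{(\lambda_p+N)(\lambda_p+N+1)}\le\frac{|F(z)|^2}N ,
\end{equation}
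and $F(z)\neq0$. The numbers $\sigma_n=\la Sf_n|u\ra$ satisfy
\begin{equation}\label{sigma}
\sum_{n\ge0}\frac{|\sigma_n|^2}{\lambda_n+N+1}\le\beta .
\end{equation}
\end{lemma}

\begin{proof}
Given $h\in H_+$, let $g=S(L+N+1)^{-1}S^*h$. By \eqref{comm}, $S^*(L+N)g=S^*h$, so $h-(L+N)g$ is constant. Hence $(L+N)^{-1}h-g$ is a multiple of $F$, which is determined by pairing with $1$. This gives
\[
\la(L+N)^{-1}h|h\ra=\la(L+N+1)^{-1}S^*h|S^*h\ra+\frac{|\la h|F\ra|^2}{N+\beta}.
\]
The choice $h=\Pi u$ yields \eqref{sigma}. For $|z|<1$ and $h=(1-\bar ze^{ix})^{-1}$ one has $S^*h=\bar zh$, and \eqref{green} follows. It extends to $|z|=1$ by Fatou's lemma. The eigenfunction expansion of an element of $H^1_+$ converges in $H^1$, hence uniformly. In particular $\sum c_pf_p(z)=1$, so the left side of \eqref{green} is positive.
\end{proof}

\begin{lemma}\label{lemBK}
If $N\ge2|\lambda_0|$, then
\begin{equation}\label{split}
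2\re m=(|D|+N)^{-1}u+\rho,\qquad\|\rho\|_{L^1}\le6\beta/N .
\end{equation}
Consequently,
\begin{equation}\label{tail}
\frac1N\sum_{|k|\le2N}|\widehat u(k)|^2\le C\big(N\|m_N\|^2+\beta(N)^2\big)\le C\big(\beta(N)+\beta(N)^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $F$ is smooth. Pair the equation $(L+N)F=N$ with $S^kF$, $k\ge0$. The result says that the two sides of
\[
u|F|^2=\sum_{j,l\ge0}\max(j,l)\widehat F(j)\overline{\widehat F(l)}e^{i(j-l)x}+N|F|^2-(N+\beta)
\]
have the same $k$th Fourier coefficient. Both sides are real, so they are equal. Write $\max(j,l)=j+l-\min(j,l)$. The double sum then becomes $2\re(\bar FDF)-\sum_{j\ge1}|S^{*j}F|^2$. Since $F$ has no zero in the closed disc, $\phi=\log|F|^2$ satisfies $|D|\phi=2\re(DF/F)$. Therefore
\[
u\le|D|\phi+N(1-e^{-\phi})\le(|D|+N)\phi .
\]
The operator $(|D|+N)^{-1}=\int_0^\infty e^{-Ny}e^{-y|D|}dy$ preserves positivity, so $(|D|+N)^{-1}u\le\phi\le|F|^2-1$. This means that $\rho+|m|^2\ge0$. The mean of $\rho$ is $2\beta/N$, hence $\|\rho\|_{L^1}\le2\beta/N+2\|m\|^2\le6\beta/N$. Finally \eqref{split} gives $|\widehat u(k)|\le3N(|\widehat m(k)|+6\beta/N)$ for $1\le k\le2N$, which implies \eqref{tail}.
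\end{proof}

The following statement will allow us to pass to limits.

\begin{proposition}\label{propPsi}
The map $\Phi^{-1}:\Phi(C^\infty_{r,0})\to\B$ extends to a continuous map $\Psi:\ell^2\to\B$, and $\Psi\circ\Phi$ is the identity on $X^{1/2}$.
\end{proposition}

\begin{proof}
By density it suffices to show that smooth potentials $u_j$ converge in $\B$ whenever $\Phi(u_j)$ converges in $\ell^2$. In that case the gaps converge in $\ell^1$. The eigenvalue differences in the denominators of \eqref{kappa} and \eqref{M} have modulus at least $1$, and the products have positive limits. So each $\lambda_n$ and each $M_{np}$ converges, and by \eqref{kappa} the sequence $(c_n)$ converges in $h^{1/2}$. Then \eqref{beta} shows that $\beta(N)\to0$ as $N\to\infty$, uniformly in $j$. In view of \eqref{tail}, it remains to prove that each $\widehat u_j(k)$, $k\ge1$, converges.

Put $x^k_n=\la S^k1|f_n\ra$. Since $\sum_n(\lambda_n-\lambda_0)|x_n^k|^2=k+|\lambda_0|$ and $\lambda_n-\lambda_0\ge n$, the sequence $x^k$ stays bounded in $h^{1/2}$. We have $x^{k+1}_p=\sum_nx^k_n\overline{M_{np}}$ and $\sum_n|M_{np}|^2\le1$. By induction on $k$, $x^k$ converges coordinatewise, hence strongly in $\ell^2$ and weakly in $h^{1/2}$. Thus $\widehat u_j(k)=-\sum_n\lambda_nc_n\overline{x_n^k}$ converges.
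\end{proof}

\section{The two-time estimate. Part 1}\label{sec3}

This section concerns one potential $u\in C^\infty_{r,0}$. For a given $N$ put
\[
a_n=\la m_N|f_n\ra=-\frac{\lambda_nc_n}{\lambda_n+N},\qquad e_N(u)=N\|(|D|+N)^{-1}u\|^2 .
\]
Let $I_N=\Z\cap[N,2N)$. For a sequence $y$ indexed by $I_N$, let $\|y\|_{BV}=\max|y_n|+\sum|y_{n+1}-y_n|$. This norm is submultiplicative.

\begin{proposition}\label{prop1time}
There is an absolute constant $0<\eta\le1/5$ such that the following holds whenever $\beta=\beta(N)\le\eta$.\\
$(i)$ $N\sum_{n<16N}|a_n|^2\le2e_N(u)+C\beta^2$.\\
$(ii)$ If $N\ge8$ is dyadic, then $\xi_n\le1$ and $N|a_n|^2\le4\gamma_n$ for $n\in I_N$.\\
$(iii)$ If $N\ge8$ is dyadic, then for $n\in I_N$,
\[
\sqrt N\,a_n=r_n+\frac{b_n}{\sqrt N},\qquad b_n=\int y_n(x)e^{-inx},
\]
where $\sum|r_n|^2\le e_N(u)$ and $\int\|y(x)\|_{BV}\le C\beta$.
\end{proposition}

We assume $\beta\le1/5$ from now on. Lemma \ref{lembeta} and \eqref{green} then give
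\begin{equation}\label{basic}
\sum_p|a_p|^2\le\frac{2\beta}N,\qquad \xi_p\le5\beta\le1\ \ \Big(p\ge\frac N4\Big),\qquad\sum_{p<16N}|f_p(x)|^2\le CN|F(x)|^2 .
\end{equation}
The main point is a pointwise bound for the variation of the eigenfunctions with respect to their index.

\begin{lemma}\label{lemBV}
If $\eta$ is small enough, $\beta\le\eta$, and $N\ge8$ is dyadic, then
\[
\big\|(e^{-inx}f_n(x))_{n\in I_N}\big\|_{BV}\le C|F(x)|\qquad\text{for all }x\in\T .
\]
\end{lemma}

\begin{proof}
In this proof $n$ ranges over $N/2\le n<3N$. Put $d_{pn}=\lambda_p-\lambda_n-1$, so that $|d_{pn}|\ge|p-n-1|$. By \eqref{comm}, $d_{pn}\la Sf_n|f_p\ra=-\sigma_nc_p$. Hence
\[
Sf_n=s_nf_{n+1}+R_n,\qquad 0<s_n\le1,\qquad R_n=-\sigma_n\sum_{p\ne n+1}\frac{c_pf_p}{d_{pn}} .
\]
By \eqref{sigma}, $\sum_n|\sigma_n|^2\le CN\beta$. For $p\ge N/4$ we have $\lambda_p\ge N/8$ and so $|c_p|\le9|a_p|$. For $p<N/4$ we have $|d_{pn}|\ge N/4$. It follows that $1-s_n\le\|R_n\|^2\le C|\sigma_n|^2/N$, and therefore
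\begin{equation}\label{sn}
\sum_n(1-s_n)\le C\beta .
\end{equation}

Choose numbers $0\le\chi_p\le1$ which equal $1$ for $N\le p\le2N$, vanish unless $N/2<p<3N$, and satisfy $|\chi_{p+1}-\chi_p|\le2/N$. Fix $x$ and set
\[
Y_p=\chi_pe^{-ipx}f_p(x),\qquad \mathcal V=\sum_n|Y_{n+1}-Y_n| .
\]
Then $|Y_p|\le\mathcal V$ for all $p$, and
\begin{equation}\label{Yn}
|Y_{n+1}-Y_n|\le\frac2N|f_n(x)|+(1-s_n)\mathcal V+\chi_{n+1}|R_n(x)| .
\end{equation}
To estimate the last term we use the algebraic identity
\[
-(\lambda_n+1)\frac{c_p}{d_{pn}}=\frac{Nc_p}{\lambda_p+N}+(\lambda_n+1+N)\frac{a_p}{d_{pn}} ,
\]
in which the first term on the right is $\la F|f_p\ra$. Since $n\le\lambda_n+1\le n+1$, it yields $\chi_{n+1}|R_n(x)|\le C|\sigma_n|Z_n$ with
\[
Z_n=\frac{|F(x)|+|c_{n+1}|\mathcal V}N+\Big|\sum_{p\ne n+1}\frac{a_pe^{ipx}Y_p}{d_{pn}}\Big|+\sum_{p\ne n+1}\frac{|\chi_{n+1}-\chi_p|}{|d_{pn}|}|a_pf_p(x)| .
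\]
On the support of $\chi$, \eqref{basic} gives $|d_{pn}^{-1}-(p-n-1)^{-1}|\le(p-n-1)^{-2}$. By Hilbert's inequality, the middle term of $Z_n$ thus has $\ell^2$ norm at most $C\sqrt{\beta/N}\,\mathcal V$. In the last term, the quotient is at most $C/(\lambda_p+N+1)$, as one sees by treating $p\le6N$ and $p>6N$ separately. By the Cauchy--Schwarz inequality and \eqref{green}, this term is at most $C|F(x)|/N$. Altogether
\[
\Big(\sum_nZ_n^2\Big)^{1/2}\le\frac{C}{\sqrt N}\big(|F(x)|+\sqrt\beta\,\mathcal V\big),
\]
so that $\sum_n\chi_{n+1}|R_n(x)|\le C|F(x)|+C\beta\mathcal V$. We now sum \eqref{Yn}, using \eqref{basic} for the first term and \eqref{sn} for the second, and obtain $\mathcal V\le C|F(x)|+C\beta\mathcal V$. For small $\eta$ the last term is absorbed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1time}]
With $\rho$ as in \eqref{split}, define
\[
r=1_{\{|m|\le1\}}(|D|+N)^{-1}u,\qquad\tilde\rho=1_{\{|m|\le1\}}\,\rho+1_{\{|m|>1\}}\,2\re m-\beta/N .
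\]
Then $r+\tilde\rho-m=\bar m-\beta/N$ has only negative frequencies, so $a_n=\la r|f_n\ra+\la\tilde\rho|f_n\ra$. Moreover $N\|r\|^2\le e_N(u)$ and
\[
\int|\tilde\rho F|\le2\|\rho\|_{L^1}+4\|m\|^2+\frac\beta N(1+\|m\|)\le\frac{C\beta}N .
\]
Item $(i)$ follows from Bessel's inequality for $r$, and from Minkowski's inequality and \eqref{basic} for $\tilde\rho$. Item $(iii)$ follows from Lemma \ref{lemBV}, with $r_n=\sqrt N\la r|f_n\ra$ and $y_n(x)=N\tilde\rho(x)e^{inx}\overline{f_n(x)}$.

For $(ii)$, drop the factors $p>n$ in \eqref{kappa}, which lie in $(0,1]$, and regroup the others. Since $\lambda_n-\lambda_p\le n-p+1$ for $N/2\le p\le n$, we get
\[
\kappa_n\le\prod_{p=0}^{n-2}\Big(1-\frac1{\lambda_n-\lambda_p}\Big)\le\prod_{p=N/2}^{n-2}\frac{n-p}{n-p+1}\le\frac4N .
\]
It remains to note that $|a_n|^2\le|c_n|^2=\kappa_n\gamma_n$.
\end{proof}

\section{The two-time estimate. Part 2}\label{sec4}

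We now estimate exponential sums formed with the frequencies \eqref{flow}. For $J\subset I_N$ let
\[
W(J)=\frac1N\,\sup_{x\in\R}\ \max_{l\in I_N}\Big|\sum_{n\in J,\ n\le l}e^{iT\omega_n+inx}\Big| .
\]
If $T/\pi$ is rational, or very close to a rational, $W(I_N)$ need not be small. We show that cancellation appears after removing a set on which the gaps have a small sum.

\begin{proposition}\label{propsum}
Let $T\ne0$. There are numbers $\delta_N$, depending only on $T$ and $N$, with $\sum_{N\ \mathrm{dyadic}}\delta_N^{1/2}<\infty$ and with the following property. If $N\ge8$ is dyadic, $\xi_N\le1$ and $0<\beta\le1$, then there is a set $J\subset I_N$ such that
\begin{equation}\label{goal}
\beta^2W(J)+\sum_{n\in I_N\setminus J}\gamma_n\le\beta\,\delta_N .
\end{equation}
\end{proposition}

\begin{proof}
Let $p/q$ be the last convergent of the continued fraction of $T/\pi$ with $q\le N^{1/4}$, and let $\tau=T/\pi-p/q$. Then $|\tau|\le q^{-1}N^{-1/4}\le q^{-2}$. Put $\theta_N=\min(N|\tau|,(N|\tau|)^{-1})$, with $\theta_N=0$ if $\tau=0$. We prove two bounds for the minimum over $J$ of the left side of \eqref{goal}.

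\smallskip\noindent{\em First bound.} Take $J=I_N$, and cut the sum into blocks of length $q$ and a shorter remainder. On a block, $T\omega_n-Tn^2$ differs from an affine function of $n$ by at most $2|T|q$ times the oscillation of $\xi$ on the block. These oscillations add up to at most $1$, so replacing the phases costs at most $2|T|q^2$ in total. By Weyl's inequality \cite[Chapter 3]{Mon}, a sum of $e^{iTn^2+inx}$ over $q$ consecutive integers is at most $C\sqrt{q\log2q}$ in modulus, uniformly in $x$, when $p,q$ are coprime and $|T/\pi-p/q|\le q^{-2}$. As $q^2/N\le q^{-2}$, we find
\begin{equation}\label{first}
\beta^2W(I_N)\le C_T\,\beta\,q^{-1/3}.
\end{equation}

\noindent{\em Second bound.} We claim that for a suitable $J$ the left side of \eqref{goal} is at most
\begin{equation}\label{second}
C_T\,\beta\,\sqrt q\,\big(N^{-1/32}+\theta_N^{1/2}\big).
\end{equation}
The sequence $e^{i\pi pn^2/q}$ has period $2q$. By Parseval's identity it is a combination of characters whose coefficients have $\ell^1$ norm at most $\sqrt{2q}$. At the price of this factor we may use the phase $\varphi_n=\pi\tau n^2-2T\sum_{j<n}\xi_j+nx$. Its increments
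\[
\Delta_n=\varphi_{n+1}-\varphi_n=2\pi\tau n-2T\xi_n+x+\pi\tau
\]
have total variation at most $C_TN^{3/4}$ on $I_N$. Set
\[
d=N^{-1/16},\qquad B_x=\{n\in I_N:\dist(\Delta_n,2\pi\Z)\le d\}.
\]
Write $1=\chi(y)+g(y)(e^{iy}-1)$ with $2\pi$-periodic functions $\chi$ and $g$, where $0\le\chi\le1$, $\chi$ is supported within distance $d$ of $2\pi\Z$, $|g|\le C/d$ and $|g'|\le C/d^2$. Then
\[
e^{i\varphi_n}=\chi(\Delta_n)e^{i\varphi_n}+g(\Delta_n)(e^{i\varphi_{n+1}}-e^{i\varphi_n}).
\]
If $J$ is a union of at most $2N^{1/32}$ intervals, summation by parts gives
\begin{equation}\label{WJ}
W(J)\le\sqrt{2q}\,\Big(\sup_x\frac{|B_x\cap J|}N+C_TN^{-1/8}\Big).
\end{equation}

Suppose that $N|\tau|\ge1$, and take $J=I_N$. As $\xi$ is monotone, $I_N$ splits into at most $C_T/d$ intervals on each of which $2T\xi_n$ oscillates by at most $d$. Consider one of them, of length $l$. For $n\in B_x$ in this interval, $2\pi\tau n$ lies in one of at most $l|\tau|+3$ intervals of length $4d$. Since $|\tau|\le d$, each of these accounts for at most $2d/|\tau|$ values of $n$. Hence $|B_x|\le2dN+C_T/|\tau|$, and \eqref{second} follows from \eqref{WJ}.

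Suppose that $N|\tau|<1$, and let $h=d+N|\tau|$. Split $I_N$ into the intervals
\[
\{n\in I_N:\ jh\le\xi_n<(j+1)h\},\qquad j\ge0 .
\]
Call such an interval long if it has more than $N\sqrt h/\beta$ points. There are at most $\beta/\sqrt h\le N^{1/32}$ long intervals. Define $J$ by deleting from $I_N$ all points of each long interval except the first. Since $\gamma_n=\xi_{n-1}-\xi_n$, the gaps deleted from one interval add up to less than $h$, so that $\sum_{I_N\setminus J}\gamma_n\le\beta\sqrt h$. For $n\in B_x$, the number $2T\xi_n$ is within $Ch$ of a fixed translate of $2\pi\Z$. As $T\ne0$ and $0\le\xi_n\le1$, the set $B_x$ meets at most $C_T$ intervals of the splitting. Hence $|B_x\cap J|\le C_TN\sqrt h/\beta$, and \eqref{WJ} again gives \eqref{second}.

\smallskip\noindent{\em Summation.} The smaller of the bounds \eqref{first} and \eqref{second} is at most their geometric mean with weights $3/4$ and $1/4$. So \eqref{goal} holds with
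\[
\delta_N=C_T\,q^{-1/8}\big(N^{-1/128}+\theta_N^{1/8}\big).
\]
The sum of $\theta_N^{1/16}$ over the dyadic $N$ that belong to one convergent is bounded by an absolute constant. The denominators of the convergents grow at least geometrically. Thus $\sum\delta_N^{1/2}<\infty$.
\end{proof}

\section[Proofs of Theorem 1 and Theorem 2]{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm1}]
We will show that, for a suitable $\e_T\le1$,
\begin{equation}\label{key}
\E(K)\le\e_T\quad\Longrightarrow\quad K\ge2|\lambda_0|\ \text{ and }\ \beta(K)\le C\E(K).
\end{equation}
Since $\beta$ is conserved and nonincreasing, the theorem then follows from \eqref{tail}. We may assume $u\neq0$, so that $\beta>0$. Write $e_N=e_N(u(0))+e_N(u(T))$.

Let $N\ge8$ be dyadic with $\beta=\beta(N)\le\eta$. Apply Proposition \ref{prop1time}$(iii)$ at the times $0$ and $T$, which we indicate by superscripts. By \eqref{flow}, $z_n:=\sqrt Na_n^T=e^{iT\omega_n}\sqrt Na_n^0$. Thus
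\[
\frac1N\,e^{iT\omega_n}b_n^0\,\overline{b_n^T}=(z_n-e^{iT\omega_n}r_n^0)\,\overline{(z_n-r_n^T)} .
\]
Summing over a set $J\subset I_N$ and using the Cauchy--Schwarz inequality, we obtain
\[
\sum_{n\in J}|z_n|^2\le3e_N+\frac2N\Big|\sum_{n\in J}e^{iT\omega_n}b_n^0\,\overline{b_n^T}\Big| .
\]
Insert $b_n^0\overline{b_n^T}=\iint y_n^0(x)\overline{y_n^T(x')}e^{in(x'-x)}$ and sum by parts in $n$. This bounds the last term by $C\beta^2W(J)$. We take $J$ from Proposition \ref{propsum}, and use Proposition \ref{prop1time}$(ii)$ on $I_N\setminus J$. Comparing the outcome with Proposition \ref{prop1time}$(i)$, we arrive at
\begin{equation}\label{block}
N\sum_{n\in I_N}|a_n|^2\le3e_N+C\min(\beta\delta_N,\beta^2)\le3e_N+C\delta_N^{1/2}\beta(N)^{3/2}.
\end{equation}

Now let $K'\ge1$ be any real number with $K'>-\lambda_0$ and $\beta(K')\le\eta$. Let $N_0$ be the dyadic number in $[8K',16K')$. In the series \eqref{beta} for $\beta(K')$, the terms $n<N_0$ contribute at most $Ce_{K'}+C\beta(K')^2$, by Proposition \ref{prop1time}$(i)$ with parameter $K'$. For dyadic $N\ge N_0$, the terms $n\in I_N$ contribute at most $C$ times the left side of \eqref{block}. Since $e_{K'}+\sum_{N\ge N_0}e_N\le C\E(K')$, we conclude that
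\[
\beta(K')\le C_0\,\E(K')+C_T\,\beta(K')^{3/2}
\]
with an absolute constant $C_0\geq1$. Choose $0<\eta_T\le\eta$ with $C_T\eta_T^{1/2}\le1/2$, and let $\e_T=\eta_T/(4C_0)$.

Assume $\E(K)\le\e_T$, and consider the set of $K'\ge K$ with $K'>-\lambda_0$ and $\beta(K')\le\eta_T$. It contains all large $K'$. On this set $\beta(K')\le2C_0\E(K')\le\eta_T/2$, and $K'\ge2|\lambda_0|$ by Lemma \ref{lembeta}. The set is therefore open and closed in $[K,\infty)$, and so it contains $K$. This proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\E_j$ be the function $\E$ of the solution $u_j$, let $\E_\infty$ be the same expression formed with $v_0$ and $v_1$, and let $\zeta^j=\Phi(u_j(0))$. By assumption $\E_j(K)\to\E_\infty(K)$, and $\sup_j\E_j(K)\to0$ as $K\to\infty$. By \eqref{key} and Lemma \ref{lembeta}$(i)$, there is $K_0$ such that
\begin{equation}\label{tight}
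\sum_{n\ge1}\frac n{n+K}|\zeta_n^j|^2\le C\E_j(K)\qquad\text{for all }j\text{ and all }K\ge K_0 .
\end{equation}
Hence $(\zeta^j)$ is relatively compact in $\ell^2$. If a subsequence converges to $\zeta$, then by Proposition \ref{propPsi} the corresponding solutions converge in $C(\R,\B)$ to $t\mapsto\Psi(\mathcal S_B(t,\zeta))$. This curve is almost periodic, because $\Psi$ is uniformly continuous on the compact set $\{z:|z_n|=|\zeta_n|\text{ for all }n\}$. This proves $(i)$.

If $v_0,v_1\in X^{1/2}$, then $\sum_{K\ \mathrm{dyadic}}\E_\infty(K)<\infty$. By \eqref{tight}, $\sum_{n\ge K}|\zeta_n|^2\le C\E_\infty(K)$ for $K\ge K_0$, and summing over dyadic $K$ gives $\sum\log(1+n)|\zeta_n|^2<\infty$. So $\zeta=\Phi(w)$ for some $w\in X^{1/2}$, and $w=\Psi(\zeta)=v_0$. The only limit point of $(u_j)$ is therefore $\mathcal S(\cdot,v_0)$, which proves $(ii)$.
\end{proof}

\section[Proof of Theorem 3]{Proof of Theorem \ref{thm3}}\label{sec6}

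Let $P_z$ be the Poisson kernel of a point $z$ of the unit disc, so that $P_r(x)=\sum_kr^{|k|}e^{ikx}$. For $f\in H^{1/2}_+$,
\begin{equation}\label{poisson}
0\le\int P_z|f|^2-|f(z)|^2\le\la Df|f\ra .
\end{equation}
This is clear for $z=0$, and the general case follows from the M\"obius invariance of the Dirichlet integral $\la Df|f\ra$.

Fix $u_0\in C^\infty_{r,0}$ and $E>b+1$, where $b=\|u_0\|_{L^\infty}$. In this section constants may depend on $b$ and $E$. For $0<r<1$, the lowest eigenvalue of the Lax operator of $u_0+g(P_r-1)$ is continuous in $g$. It is at least $-b$ for $g=0$, and testing with $1+e^{ix}$ shows that it tends to $-\infty$ as $g\to\infty$. So we can choose $g=g(r)>0$ such that
\[
w_r:=u_0+g(P_r-1)\qquad\text{satisfies}\qquad\lambda_0(w_r)=-E .
\]

\begin{lemma}\label{lempoint}
As $r\to1$, $w_r\to u_0$ in $H^{-1/2}$. There are $N_0$ and $C$ such that, for all $r$ close to $1$, the potential $w_r$ satisfies $\lambda_1\ge-b$ and $\beta(N)\le C/\log N$ for $N\ge N_0$.
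\end{lemma}

\begin{proof}
Let $\ell=-\log(1-r)$ and, for $y>0$,
\[
G(y)=\sum_{n\ge0}\frac{r^{2n}}{n+y}=\sup_{f\ne0}\frac{|f(r)|^2}{\la(D+y)f|f\ra}.
\]
For fixed $y$ one has $G(y)=\ell+O(1)$. The inequality $L\ge-E$ and \eqref{poisson} give $g\,G(E+b+g)\le1$. The left side increases with $g$. Hence, for $r$ close to $1$, we have $g<1$ and
\begin{equation}\label{gG}
g\,G(y_0)\le1,\qquad y_0:=E+b+1 .
\end{equation}
In particular $\|w_r-u_0\|_{-1/2}^2\le Cg^2\ell\le C/\ell$. If $f(r)=0$, then $\la Lf|f\ra\ge-b\|f\|^2$ by \eqref{poisson}, so $\lambda_1\ge-b$ by the max-min principle.

Let $N'=N-b$ and $\Lambda=G(y_0)-G(N')-1$. Keeping only the terms $n\le\min(N',e^\ell)$ in $G(y_0)-G(N')$, we see that $\Lambda\ge C^{-1}\min(\log N,\ell)$ when $N$ and $\ell$ are large. By \eqref{poisson} and \eqref{gG},
\[
L+N\ge\big(1-g-gG(N')\big)(D+N')\ge g\Lambda\,(D+N').
\]
We use this for the part $g\,\Pi(P_r-1)$ of $\Pi w_r$, and $L\ge-E$ for the part $\Pi u_0$. The result is
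\[
\beta(N)\le\frac CN+\frac{2gG(N')}\Lambda .
\]
For $N\le e^{2\ell}$ the claim follows from $gG(N')\le1$. For $N>e^{2\ell}$ it follows from $G(N')\le e^\ell/N'\le CN^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemmas \ref{lempoint} and \ref{lembeta}$(i)$, there is a sequence $r_j\to1$ such that $\Phi(w_{r_j})$ converges in $\ell^2$ to some $\zeta$, and $\sum|\zeta_n|^2=E$. The solutions $u_j=\mathcal S(\cdot,w_{r_j})$ converge in $C(\R,\B)$ to $u^E(t):=\Psi(\mathcal S_B(t,\zeta))$, and $u^E(0)=u_0$. For large dyadic $K$, \eqref{tail} and Lemma \ref{lembeta}$(ii)$ give
\[
\sum_{|k|\ge K}\frac{|\widehat u_j(t,k)|^2}{|k|}\le\frac C{\log K}+\sum_{N\ge K\ \mathrm{dyadic}}\frac C{\log^2N}\le\frac C{\log K},
\]
uniformly in $j$ and $t$. Taking $K=2^{2^l}$ and summing over $l$, we see that for $\alpha<1/2$ all the $u_j(t)$ lie in one compact subset of $X^\alpha$. On this set the metrics of $X^\alpha$ and $\B$ are uniformly equivalent. Hence $u_j\to u^E$ in $C(\R,X^\alpha)$, and $u^E$ is almost periodic in $X^\alpha$.

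If $u^E(T)\in X^{1/2}$ for some $T\ne0$, the proof of Theorem \ref{thm2}$(ii)$ gives $\zeta=\Phi(u_0)$. Then $E=|\lambda_0(u_0)|\le b$, which is false.

It remains to recover $E$ from $u^E$. By \eqref{explicit} and \eqref{comm}, a smooth solution satisfies
\[
\widehat u(t,1)=\sum_{n\ge0}M_{nn}\,e^{it(1+2\lambda_n)} .
\]
For $u_j$ the first frequency is $1-2E$ and all others are at least $3-2E$. Since $\gamma_1\ge E-b-1>0$, formula \eqref{M} shows that $M_{00}$ has a nonzero limit. The functions $\widehat u_j(\cdot,1)$ converge boundedly, hence as tempered distributions. So $1-2E$ is the smallest point in the support of the Fourier transform of $t\mapsto\widehat{u^E}(t,1)$.
\end{proof}

\section[Proof of Theorem 4]{Proof of Theorem \ref{thm4}}\label{sec7}

In this section potentials are smooth and real, but may have any mean. We write $L_{v_j}\to L_v$ if the operators $L_{v_j}$ are bounded below uniformly in $j$ and converge to $L_v$ in the norm resolvent sense. Each eigenvalue then converges. For a potential $v$, we denote by $\widehat v(t,k)$ the Fourier coefficients of $\mathcal S(t,v)$.

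We first show that a nonnegative function can be subtracted from a potential, up to an error that is small in $X^\alpha$, with almost no effect on the Lax operator.

\begin{lemma}\label{lemhom}
Let $v$ and $\nu\ge0$ be smooth, and let $0\le\alpha<1/2$. There are $w_j\in C^\infty_{r,0}$ such that $w_j\to0$ in $X^\alpha$ and $L_{v-\nu+w_j}\to L_v$.
\end{lemma}

\begin{proof}
For an integer $M\ge2$ and $0<r<1$, let $x_l=2\pi l/M$ and $z_l=re^{ix_l}$ for $0\le l<M$. Define
\[
A=\frac1M\sum_{n\ge M}\frac{r^{2n}}n,\qquad g_l=\frac{\nu(x_l)}{1+A\nu(x_l)},\qquad w=\frac1M\sum_lg_lP_{z_l}.
\]
Then $g_l\le1/A$ and $|\widehat w(k)|\le r^{|k|}/A$. Let $\ell=-\log(1-r)$. For fixed $M$ and $r\to1$ we have $A\sim\ell/M$, so $\|w-\widehat w(0)\|_{X^\alpha}^2\le CA^{-2}\ell^{1+2\alpha}\to0$. Choose $r=r(M)$ so that this norm, $1/A$ and $1-r^{2M}$ are all at most $1/M$. We will prove that $L_w\to L_\nu$ as $M\to\infty$. This suffices, since adding the bounded operator $\widehat w(0)-T_{v-\nu}$, which converges in norm, preserves the convergence.

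\smallskip\noindent{\em Reduction to finite rank.} Let $\mathcal P\subset H_+$ be the space of polynomials of degree less than $M$, on which $\|h\|^2=\frac1M\sum_l|h(x_l)|^2$. Let $g$ and $\nu_M$ be the operators on $\mathcal P$ that multiply the value at $x_l$ by $g_l$ and by $\nu(x_l)$. Define
\[
Vf=\sum_{0\le b<M}e^{ibx}\sum_{n\equiv b\ (M)}r^n\widehat f(n)\in\mathcal P,
\]
so that $Vf$ takes the value $f(z_l)$ at $x_l$. Write $f(z)=\sum_{b<M}z^bh_b(z^M)$. Since $\frac1M\sum_lP_{z_l}(x)=P_{r^M}(Mx)$, we get from \eqref{poisson}
\begin{align*}
\frac1M\sum_l\Big(\int P_{z_l}|f|^2-|f(z_l)|^2\Big)&=\sum_b\Big(\int P_{r^M}|h_b|^2-r^{2b}|h_b(r^M)|^2\Big)\\
&\le\sum_b\Big(\la Dh_b|h_b\ra+\frac{1-r^{2b}}{1-r^{2M}}\|h_b\|^2\Big).
\end{align*}
The quotient is at most $2b/M$, so the right side is at most $\frac2M\la Df|f\ra$. Fix $y>\|\nu\|_{L^\infty}$ and let $\e_M=2/(AM)$. We have shown that
\begin{equation}\label{sandwich}
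H_{\e_M}\le L_w+y\le H_0,\qquad H_\e:=(1-\e)(D+y)-V^*gV .
\end{equation}

\noindent{\em The finite rank problem.} Let $\e\in\{0,\e_M\}$, $R=(D+y)^{-1}$ and $R_\e=(1-\e)^{-1}R$. Write $VR_\e V^*=A+\Gamma$ on $\mathcal P$. This operator is diagonal in the Fourier basis. The sums $\sum_{n\ge M,\,n\equiv b}r^{2n}/n$ have average $A$ over $b$, and by monotonicity they differ from each other by at most $1/M$. Hence $\Gamma$ has the eigenvalues $(b+y)^{-1}+O_y(1/M)$.

Extend the operators on $\mathcal P$ by zero to $H_+$. Then $\Gamma\to R$ and $VR_\e\to R$ in norm. Also $\|\nu_M\|\le\|\nu\|_{L^\infty}$, and $\nu_M\to T_\nu$ weakly, as its matrix entries are Riemann sums. Since $R$ is compact, $R^{1/2}\nu_MR^{1/2}\to R^{1/2}T_\nu R^{1/2}$ in norm.

For large $M$ the series $Z=\sum_{n\ge0}\nu_M(\Gamma\nu_M)^n$ converges geometrically, uniformly in $M$, and $Z\ge0$. From $Z=\nu_M+\nu_M\Gamma Z$ and $(1+A\nu_M)g=\nu_M$ we get $Z=g+g(A+\Gamma)Z$. Multiplying out, this shows that
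\[
H_\e^{-1}=R_\e+R_\e V^*ZVR_\e .
\]
Thus $H_\e$ is positive, and $H_\e^{-1}$ converges in norm to $\sum_{n\ge0}R(T_\nu R)^n=(L_\nu+y)^{-1}$. Inverting \eqref{sandwich} completes the proof.
\end{proof}

Next we compute the effect of such a perturbation on the solution, to first order in the mass of $\nu$.

\begin{lemma}\label{lemdefect}
Let $K\ge1$. Let $\nu\ge0$ be smooth and supported in an arc of length $1/K$, and put $a=\widehat\nu(0)$. Assume that $L_{v_j}\to L_v$ and that $v_j\to v-\nu$ as distributions. For $1\le k\le K$ let
\[
\Theta_k=\{t:\ |t|\le K,\ \dist(2kt,2\pi\Z)\ge2/K\}.
\]
Then, with a constant $C_K$ that depends only on $K$,
\begin{equation}\label{nonres}
\limsup_{j\to\infty}\ \sup_{t\in\Theta_k}|\widehat v_j(t,k)-\widehat v(t,k)|\le C_Ka^2 .
\end{equation}
If $|t|\le K$ and $kt\in\pi\Z$, then
\begin{equation}\label{res}
\limsup_{j\to\infty}\big|\widehat v_j(t,k)-\widehat v(t,k)+e^{itk^2-2ikt\widehat v(0)}\,\widehat\nu(k)\big|\le C_Ka^2 .
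\end{equation}
\end{lemma}

\begin{proof}
Write $L_j=L_{v_j}$. Choose $y$ so that $A_j=L_j+y$ and $A=L_v+y$ are at least $1$, and let $Q_j$, $Q$ be their forms on $H^{1/2}_+$. After passing to a subsequence, the upper limit to be estimated is a limit along times $t_j\to t$. For \eqref{res} we take $t_j=t$.

\smallskip\noindent{\em The defect space.} Call a sequence $(h_j)$ in $H^{1/2}_+$ {\em regular} if it converges in $L^2$ to some $h\in H_+^{1/2}$ and $Q_j(h_j,h_j)\to Q(h,h)$. Call it {\em null} if $h_j\to0$ in $L^2$ and $Q_j(h_j,h_j)$ is bounded. Testing against $A_j^{-1/2}f\to A^{-1/2}f$, one sees that $A_j^{1/2}h_j$ tends weakly to $0$ for a null sequence. For a regular sequence it tends to $A^{1/2}h$ weakly, and hence strongly. So $Q_j(g_j,h_j)\to0$ if $g$ is null and $h$ is regular.

Both classes are invariant under $V=(e^{-2it_jL_j})_j$. They are also invariant under $S$, because $Q_j(Sf,Sg)=Q_j(f,g)+\la f|g\ra$. For null sequences let $[g,h]$ be the limit of $Q_j(g_j,h_j)$ along a fixed free ultrafilter, and let $\mathcal N$ be the Hilbert space defined by this semi-inner product. Then $V$ is unitary on $\mathcal N$. So is $S$: it is isometric, and $g_j-SS^*g_j=\la g_j|1\ra1$ represents $0$ when $g$ is null.

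The sequence $A_j^{-1}A1$ is regular with limit $1$, and $\psi_j=1-A_j^{-1}A1$ is null. Splitting $1$ in this way in $Q_j(1,S^n1)=y\,\delta_{n0}-\widehat v_j(n)$, we obtain
\[
[\psi,S^n\psi]=\widehat\nu(n),\qquad n\ge0 .
\]
Thus $[\psi,\psi]=a$, and the spectral measure of $S$ at $\psi$ is $\nu\,dx/2\pi$. By \eqref{explicit}, $\widehat v_j(t_j,k)=-Q_j(1,(Se^{-it_j(1+2L_j)})^k1)$. The same splitting gives, along the ultrafilter,
\begin{equation}\label{defect}
\lim\big(\widehat v_j(t_j,k)-\widehat v(t_j,k)\big)=-[\psi,(e^{-it}SV)^k\psi].
\end{equation}

\noindent{\em Commutation.} By \eqref{comm}, $(L_jS-S(L_j+1))f=Q_j(Sf,1)1$. Duhamel's formula yields
\[
Q_j\big((e^{isL_j}S-Se^{is(L_j+1)})f,h\big)=i\int_0^sQ_j(Se^{i\sigma(L_j+1)}f,1)\,Q_j(1,e^{i(\sigma-s)L_j}h)\,d\sigma .
\]
Moreover $|Q_j(f,1)|\le Q_j(\psi_j,\psi_j)^{1/2}Q_j(f,f)^{1/2}+\|A1\|\,\|f\|$ for all $f$. It follows that on $\mathcal N$
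\begin{equation}\label{weyl}
\|VS-e^{-2it}SV\|\le2|t|a .
\end{equation}
Hence the right side of \eqref{defect} equals $-e^{itk^2}[\psi,S^kV^k\psi]+O_K(a^2)$.

\smallskip\noindent{\em The case $t\in\Theta_k$.} Let $\chi$ be a smooth real function on the circle that equals $1$ on the given arc and is supported in the concentric arc of length $2/K$. Up to a rotation, $\chi$ depends only on $K$. Then $\chi(S)\psi=\psi$ and $\chi(e^{-2ikt}S)\psi=0$. Expanding $\chi$ in a Fourier series, we get from \eqref{weyl} that $\|V^k\chi(S)-\chi(e^{-2ikt}S)V^k\|\le C_Ka$. So $|[\psi,S^kV^k\psi]|\le C_Ka^2$, which proves \eqref{nonres}.

\smallskip\noindent{\em The case $kt\in\pi\Z$.} Now $e^{-2iktL_j}$ has the eigenvalues $e^{2ikt(n-\lambda_n(v_j))}$. By \eqref{xi}, for $n\ge n_0$,
\[
\widehat v_j(0)\le n-\lambda_n(v_j)\le n_0-\lambda_{n_0}(v_j).
\]
As $j\to\infty$, the two bounds tend to $\widehat v(0)-a$ and $\widehat v(0)+\xi_{n_0}(v)$. The projection of a null sequence onto the first $n_0$ eigenfunctions of $L_j$ represents $0$ in $\mathcal N$. Letting $n_0\to\infty$, we find $\|V^k-e^{2ikt\widehat v(0)}\|\le2k|t|a$. Therefore $[\psi,S^kV^k\psi]=e^{-2ikt\widehat v(0)}\widehat\nu(k)+O_K(a^2)$, which proves \eqref{res}.
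\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $v_0=v(0)$. The function $\nu=v_0+c-u_0$ is nonnegative and has mean $c$. We subtract it from $v_0+c$ in many small steps.

Fix an integer $K\ge1$ and a smooth nonnegative partition of unity $\chi_1,\dots,\chi_P$ on $\T$ with supports in arcs of length $1/K$. Let $R>cK^2$ be an integer. We perform $R$ rounds, numbered $l=0,\dots,R-1$, of $P$ steps each. In the $p$th step of a round, the current potential $\tilde v$ is replaced by $\tilde v-\chi_p\nu/R+w_j$, where $(w_j)$ is given by Lemma \ref{lemhom}. We take $j$ so large that $\|w_j\|_{X^\alpha}$ and the change of $\lambda_0$ are at most $R^{-2}$, and that the bounds of Lemma \ref{lemdefect} hold for this $j$, for all $k\le K$ and all the times listed there, with an additional error $R^{-2}$.

The final potential $u_K$ is smooth, has mean zero, and satisfies
\[
\|u_K-u_0\|_{X^\alpha}\le P/R,\qquad\lambda_0(u_K)\ge\lambda_0(v_0)-c-P/R .
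\]
The masses removed in one round add up to $c/R$. So the sum of the squares of all masses is at most $c^2/R$, and during round $l$ the mean of the potential is $c(1-l/R)+O(c/R)$. The solution with datum $v_0+c$ is $v(t,x-2ct)+c$. Adding up \eqref{nonres}, we find for $1\le k\le K$ and $t\in\Theta_k$ that
\begin{equation}\label{final}
|\widehat u_K(t,k)-e^{-2ikct}\,\widehat v(t,k)|\le C_{K,c}/R .
\end{equation}
If $0<|t|\le K$ and $kt\in\pi\Z$, the additional terms in \eqref{res} add up to
\[
e^{itk^2}\,\widehat\nu(k)\,\frac1R\sum_{l=0}^{R-1}e^{-2iktc(1-l/R)}+O_{K,c}(1/R).
\]
The sum over $l$ vanishes, since $ktc/\pi$ is a nonzero integer of modulus less than $R$. So \eqref{final} holds for these times as well. We now fix $R\ge K\max(P,C_{K,c})$, and let $K\to\infty$.

Then $u_K\to u_0$ in $X^\alpha$. Any given pair $t\ne0$, $k\ge1$ falls under one of the two cases for all large $K$, so $\widehat u_K(t,k)\to e^{-2ikct}\widehat v(t,k)$. As $\lambda_0(u_K)$ is bounded, Lemma \ref{lembeta}$(ii)$ and \eqref{tail} show that $\mathcal S(t,u_K)$ is bounded in $\B$. The convergence therefore holds in $H^s$ for every $s<-1/2$.

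For the last assertion, let $u_0,u_1\in C^\infty_{r,0}$ and $T\ne0$. Choose a positive integer $c\ge\|u_0\|_{L^\infty}+\|\mathcal S(-T,u_1)\|_{L^\infty}$, and take $v(t,x)=\mathcal S(t-T,u_1)(x+2cT)$. The construction gives $u_K\to u_0$ in $X^\alpha$ and $\mathcal S(T,u_K)\to u_1$ in $H^s$. Since smooth pairs are dense in $X^\alpha\times H^s_{r,0}$, the proof is complete.
\end{proof}

\end{document}
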